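# Faster Exponential-Time Approximation of Bandwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fürer, Gaspers and Kasiviswanathan showed that the bandwidth of an $n$-vertex graph can be 2-approximated in $O(1.9797^n)$ time and polynomial space. We improve the time to $O(1.7358^n)$ in polynomial space, and to $O(1.583^n)$ in exponential space. More generally, for all fixed $r>1$ and $\varepsilon>0$, we give a polynomial-space $r$-approximation running in time $O\big((1+\frac{2}{e(r-1)}+\varepsilon)^n\big)$. For large $r$ we improve the known time $2^{O(n/r)}$ to $2^{n/2^{\Omega(\sqrt r)}}$. All algorithms are deterministic.

## 1. Introduction

A *layout* of a graph $G=(V,E)$ is a bijection $\pi:V\to\{1,\dots,n\}$. Its *bandwidth* is $\max_{uv\in E}|\pi(u)-\pi(v)|$. An *$r$-approximation* outputs a layout whose bandwidth is at most $r$ times the minimum. This task is NP-hard for every constant $r$ [10].

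### Previous results

- Cygan and Pilipczuk solve the problem exactly in $O(4.39^n)$ time and exponential space [7], or in $O(9.363^n)$ time and polynomial space [8].
- Cygan, Kowalik, Pilipczuk and Wykurz [6] (see also [7]) build on the method of Feige and Kilian [11]. They obtain ratio $3/2$ in time $O^*(5^n)$, ratio 2 in time $O^*(3^n)$, and ratio $4j-1$ in time $O^*(2^{n/j})$ for each positive integer $j$. Here $O^*$ hides polynomial factors.
- Fürer, Gaspers and Kasiviswanathan [14] obtain ratio 2 in $O(1.9797^n)$ time and polynomial space.

To our knowledge, the last bound has not been improved, even with exponential space or randomization. It is the bound quoted in the 2026 account of Chudnovsky, Lokshtanov and Nevo [4].

### New results

**Theorem 1.** For all fixed $r>1$ and $\varepsilon>0$, bandwidth has a deterministic polynomial-space $r$-approximation running in time
$$O\Big(\Big(1+\frac{2}{e(r-1)}+\varepsilon\Big)^n\Big).$$
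In particular, it has a polynomial-space 2-approximation running in time $O(1.7358^n)$.

**Theorem 2.** Bandwidth has a deterministic 2-approximation using $O(1.583^n)$ time and space.

**Theorem 3.** There is an absolute constant $c>0$ such that, for every sufficiently large fixed $r$, bandwidth has a deterministic polynomial-space $r$-approximation running in time $O\big(2^{n/2^{c\sqrt r}}\big)$.

The table compares the bases of the running times. A dagger marks exponential space.

| Ratio | Previous | This paper |
|---|---|---|
| 1.5 | 5, or 4.39† | 2.4716 |
| 1.76 | 5, or 4.39† | 1.9682 |
| **2** | **1.9797** | **1.7358, or 1.583†** |
| 3 | 1.9797 | 1.3679 |
| 7 | 1.4143 | 1.1227 |

At $r=1.76$, Theorem 1 improves both the ratio and the running time of [14]. The results are asymptotic. The hidden constants, and the degree of the space bound in Theorem 1, depend on the parameters and are large.

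### Main idea

The algorithms of [6] locate every vertex to within a prescribed error. For Theorem 1 we instead guess an upper estimate of each position. Individual errors may be large, provided that few of them cross any one point of the layout. We show that a small covering code contains suitable estimates for all layouts of a spanning tree. A shortest-path computation then repairs the estimates on all edges of $G$ without increasing any error.

## 2. Preliminaries

We may assume that $G$ is connected, since layouts of components can be concatenated, and that $n$ is large. We write $d(u,v)$ for distance, and $N(D)$ and $N[D]$ for the open and closed neighborhoods of a set $D$. Logarithms and entropies are natural.

Each algorithm tries every $b\in\{1,\dots,n-1\}$ and returns the best layout it encounters. Our time bounds hold for every $b$. For correctness, we fix a layout $\pi$ of bandwidth at most $b$ and show that a layout of bandwidth at most $rb$ is encountered.

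Saxe's algorithm [18] finds a layout of bandwidth at most $b$, if one exists, in time $n^{O(b)}$. We may therefore assume $b\ge b_0$ for any constant $b_0$.

A function $f:V\to\mathbb Z$ is *$q$-Lipschitz* if $|f(u)-f(v)|\le q$ for every edge $uv$.

**Lemma 4 (repair).** Given $g:V\to\mathbb Z$ and a positive integer $q$, one can compute in polynomial time a layout with the following property. For every $q$-Lipschitz $f\le g$, its bandwidth is at most
$$\max_{t\in\mathbb Z}\ \big|\{v: f(v)\le t+q,\ g(v)\ge t\}\big|.$$

*Proof.* Sort the vertices by $h(v)=\min_u\big(g(u)+q\,d(u,v)\big)$. The function $h$ is $q$-Lipschitz, and $f\le h\le g$. Consider an edge $uv$ with $t=h(u)\le h(v)$. Every vertex $w$ between $u$ and $v$ in the layout, including both ends, has $t\le h(w)\le t+q$. Hence $f(w)\le t+q$ and $g(w)\ge t$. ∎

## 3. Covering the Lipschitz functions on a tree

Fix an integer $q\ge1$ and a real $L>0$, and put
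$$\gamma=1+\frac1L,\qquad \lambda=\frac1\gamma,\qquad \alpha=\frac{2q}{eL},\qquad C=1+\alpha .$$
Note that $\sum_{j\ge1}\lambda^j=L$.

Let $T$ be a tree with root $\rho$. Let $U$ be its set of non-root vertices, and let $m=|U|\ge1$. Let $\Lambda=\Lambda(T)$ be the set of $q$-Lipschitz functions $x$ on $T$ with $x(\rho)=0$. There are $(2q+1)^m$ of them. For $x\le y$ in $\Lambda$ and $t\in\mathbb Z$, define the *lag* and the *budget* by
$$\operatorname{lag}_t(x,y)=\big|\{v\in U: x(v)\le t<y(v)\}\big|,\qquad
\operatorname{bud}_t(x)=\sum_{v\in U:\ x(v)\le t}\lambda^{\,t-x(v)+1}.$$

Our aim is to approximate $x$ from above, keeping every lag within its budget, using about $\ln C$ units of information per vertex.

### 3.1 A weighted count

Call $v\in U$ a *source* of $y\in\Lambda$ if no neighbor $u$ of $v$ in $T$ has $y(u)=y(v)-q$. Call a pair of functions $S,R:\mathbb Z\to[0,1]$ *admissible* if
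$$S(z)^\gamma\le R(z)\le S(z+1)\qquad\text{for all }z.$$

**Lemma 5.** Let $(S,R)$ be admissible, and define
$$Q(y)=\prod_{v\in U}\Big(S(y(v))-\mathbf 1[v\text{ is a source of }y]\,R(y(v))\Big).$$
Then $\sum_{y\in\Lambda}Q(y)\le C^m$.

*Proof.* For a pair of functions $A,B:\mathbb Z\to\mathbb R$, write $\Delta(z)=A(z+1)-B(z)$. Call $(A,B)$ *$\kappa$-bounded* if there is an admissible pair $(S',R')$, its *witness*, such that for all $z$,
$$0\le B(z)\le\kappa R'(z),\qquad 0\le\Delta(z)\le\kappa\big(S'(z+1)-R'(z)\big).$$
Adding these inequalities gives $0\le A\le\kappa$. Every admissible pair is 1-bounded. We establish two closure properties.

**(a) Products.** If $(A_i,B_i)$ is $\kappa_i$-bounded for $i=1,2$, then $(A_1A_2,B_1B_2)$ is $\kappa_1\kappa_2$-bounded.

The product of the two witnesses is admissible. Moreover,
$$A_1(z+1)A_2(z+1)-B_1(z)B_2(z)=(\Delta_1\Delta_2+\Delta_1B_2+B_1\Delta_2)(z).$$
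Both this expression and $B_1B_2$ are nondecreasing in the nonnegative quantities $B_i,\Delta_i$. Substituting their upper bounds proves (a).

**(b) Windows.** If $(A,B)$ is $\kappa$-bounded, then the following pair is $C\kappa$-bounded:
$$A^+(z)=\sum_{j=z-q}^{z+q}A(j)-\sum_{j=z-q}^{z+q-1}B(j),\qquad
B^+(z)=\sum_{j=z-q+1}^{z+q}A(j)-\sum_{j=z-q+1}^{z+q-1}B(j).$$

Directly from these definitions,
$$A^+(z+1)-B^+(z)=\Delta(z+q),\qquad B^+(z)=B(z-q)+\sum_{j=z-q}^{z+q-1}\Delta(j).\tag{1}$$
Both quantities are nonnegative. Let $(S',R')$ be a witness for $(A,B)$. For $0<s\le 1$ we have
$$s-s^\gamma=s(1-s^{1/L})\le \frac{s\ln(1/s)}{L}\le\frac1{eL}.$$
Hence $S'(j)-R'(j)\le1/(eL)$ for all $j$. Bounding the terms in (1) and regrouping gives
$$B^+(z)\le\kappa\Big(R'(z+q)+\sum_{j=z-q+1}^{z+q}\big(S'(j)-R'(j)\big)\Big)\le\kappa\big(R'(z+q)+\alpha\big).\tag{2}$$
Define
$$S''(z)=\frac{S'(z+q)+\alpha}{1+\alpha},\qquad R''(z)=\frac{R'(z+q)+\alpha}{1+\alpha}.$$
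These functions take values in $[0,1]$, and $R''(z)\le S''(z+1)$. Convexity of $s\mapsto s^\gamma$ gives
$$S''(z)^\gamma\le\frac{S'(z+q)^\gamma+\alpha}{1+\alpha}\le R''(z).$$
So $(S'',R'')$ is admissible. By (1) and (2), it witnesses (b).

**The recursion.** For $v\in U$, let $T_v$ be the subtree rooted at $v$. Working up from the leaves, define
$$A_v=S\prod_{w}A_w^+,\qquad B_v=R\prod_wB_w^+,$$
where $w$ ranges over the children of $v$. By (a) and (b), the pair $(A_v^+,B_v^+)$ is $C^{|V(T_v)|}$-bounded.

Fix the value $z$ at the parent of $v$. Give each Lipschitz extension $y$ to $T_v$ a weight, namely the product of the factors of $Q$ belonging to vertices of $T_v$. We claim that the extensions with $y(v)=j$ have total weight
$$A_v(j)\quad\text{if }j=z+q,\qquad\qquad A_v(j)-B_v(j)\quad\text{if }z-q\le j<z+q.$$

The claim implies that all extensions together have weight $A_v^+(z)$, and that those with $y(v)\ne z-q$ have weight $B_v^+(z)$. To prove it, assume these two consequences inductively for the children of $v$. If $j=z+q$, then $v$ is not a source, and the weight is $S(j)\prod_wA_w^+(j)$. Otherwise $v$ is a source exactly when no child has value $j-q$, so we must subtract $R(j)\prod_wB_w^+(j)$. This proves the claim.

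Finally, taking the product over the children $w$ of $\rho$, we get $\sum_yQ(y)=\prod_wA_w^+(0)\le C^m$. ∎

### 3.2 An information bound

**Lemma 6.** For every probability distribution $P$ on $\Lambda$, there are random $X,Y\in\Lambda$ with $X\sim P$ and $X\le Y$ such that
$$I(X;Y)\le m\ln C\qquad\text{and}\qquad \mathbb E\operatorname{lag}_t(X,Y)\le\mathbb E\operatorname{bud}_t(X)\quad\text{for all }t.$$
Here $I$ denotes mutual information.

*Proof.* The lag vanishes for $|t|>qm$. Let $\mu=(\mu_t)$ range over the nonnegative sequences supported on $|t|\le qm$. Let $W(y\mid x)$ range over the compact convex set of conditional distributions on $\Lambda$ supported on $y\ge x$. Put
$$\Phi(W,\mu)=I(X;Y)+\sum_t\mu_t\,\mathbb E\big[\operatorname{lag}_t(X,Y)-\operatorname{bud}_t(X)\big].$$
This function is continuous, convex in $W$, and affine in $\mu$. The minimax theorem [19] gives $\min_W\sup_\mu\Phi=\sup_\mu\min_W\Phi$. Any $W$ with $\sup_\mu\Phi(W,\mu)\le m\ln C$ satisfies the lemma. So it suffices to find, for each fixed $\mu$, some $W$ with $\Phi(W,\mu)\le m\ln C$.

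Define
$$\nu(z)=\sum_{t\ge z}\lambda^{t-z+1}\mu_t,\qquad S(z)=e^{-\nu(z)},\qquad R(z)=S(z)^\gamma .$$
Since $\gamma\nu(z)=\mu_z+\nu(z+1)$, we have
$$R(z)=e^{-\mu_z}S(z+1).\tag{3}$$
Thus $(S,R)$ is admissible. Also $0<R\le S$, so the weights $Q$ of Lemma 5 are nonnegative.

Given $X=x$, run an independent counter for each $v\in U$, starting at $x(v)$. At value $z$, the counter increases by one with probability $R(z)/S(z)$ and otherwise stops. Let $Z_v$ be its final value, possibly $\infty$. Set $Z_\rho=0$ and
$$Y(v)=\min_u\big(Z_u+q\,d_T(u,v)\big).$$
Then $Y$ is finite and $q$-Lipschitz, and $x\le Y\le Z$. In particular, $Y\in\Lambda$.

For $y\in\Lambda$ with $y\ge x$, we claim that $Y=y$ if and only if $Z_v\ge y(v)$ for all $v\in U$, with equality at every source of $y$.

- Suppose $Y=y$. Then $Z\ge y$. If $Z_v>y(v)$, the minimum defining $Y(v)$ is attained at some $u\neq v$. The next vertex on the path from $v$ to $u$ then has value $y(v)-q$, so $v$ is not a source.
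- Suppose the condition holds. Then $Y\ge y$, because $y$ is Lipschitz and $Z\ge y$. From any $v$, follow edges along which $y$ drops by $q$ until reaching a source or the root. The last vertex $u$ has $Z_u=y(u)$, which gives $Y(v)\le y(v)$.

By (3),
$$\Pr[Z_v\ge y(v)]=\frac{S(y(v))}{S(x(v))}\exp\Big(-\sum_{x(v)\le t<y(v)}\mu_t\Big).$$
Requiring $Z_v=y(v)$ replaces the numerator by $S(y(v))-R(y(v))$. Since $\sum_{v\in U}\nu(x(v))=\sum_t\mu_t\operatorname{bud}_t(x)$, multiplying over $v$ yields
$$W(y\mid x)=Q(y)\exp\Big(-\sum_t\mu_t\big(\operatorname{lag}_t(x,y)-\operatorname{bud}_t(x)\big)\Big).$$

Let $P_Y$ be the distribution of $Y$, so that $I(X;Y)=\mathbb E\ln\big(W(Y\mid X)/P_Y(Y)\big)$. Jensen's inequality and Lemma 5 now give
$$\Phi(W,\mu)=\mathbb E\ln\frac{Q(Y)}{P_Y(Y)}\le\ln\sum_yQ(y)\le m\ln C.\qquad∎$$

### 3.3 The covering code

The next step is the type-covering argument of rate–distortion theory [5].

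**Lemma 7.** Fix $T$ and $\eta>0$. For all sufficiently large $K$, there is a set $\mathcal C_T\subseteq\Lambda^K$ of size at most $(Ce^\eta)^{mK}$ with the following property. For every $(x_1,\dots,x_K)\in\Lambda^K$, some $(y_1,\dots,y_K)\in\mathcal C_T$ satisfies
$$x_i\le y_i\ \text{ for all }i,\qquad \sum_i\operatorname{lag}_t(x_i,y_i)\le\sum_i\operatorname{bud}_t(x_i)\ \text{ for all }t.\tag{4}$$

*Proof.* The *type* of a sequence is its empirical distribution. There are at most $(K+1)^{|\Lambda|}$ types, and we cover each type $P$ separately.

Take $(X,Y)$ from Lemma 6. For $x\ne y$, round the probability of $(x,y)$ down to a multiple of $1/K$, and move the removed mass to $(x,x)$. Call the resulting pair $(X',Y')$. Then $X'\sim P$, $X'\le Y'$, all probabilities are multiples of $1/K$, and no expected lag has increased. By uniform continuity, $I(X';Y')\le m\ln C+o(1)$ as $K\to\infty$, uniformly in $P$.

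Any pair of sequences whose joint type is the law of $(X',Y')$ satisfies (4). Fix a sequence of type $P$. By the standard multinomial estimates, at least $(K+1)^{-|\Lambda|^2}e^{KH(Y'\mid X')}$ sequences form this joint type with it. All of them have the type of $Y'$, and at most $e^{KH(Y')}$ sequences have that type.

A uniformly random sequence with the type of $Y'$ therefore covers the fixed sequence with probability at least
$$\theta=(K+1)^{-|\Lambda|^2}e^{-KI(X';Y')}\ge C^{-mK}e^{-o(K)}.$$
By a union bound, $\lceil(K\ln|\Lambda|+1)/\theta\rceil$ independent samples cover all sequences of type $P$ with positive probability. The union over all types has size at most $C^{mK}e^{o(K)}$. ∎

## 4. Proof of Theorem 1

Choose an integer $q$ so large that $L=(r-1)q-2$ is positive and
$$C=1+\frac{2q}{eL}<1+\frac2{e(r-1)}+\frac\varepsilon2.$$
The constants $\eta,s,K,b_0$ are fixed at the end. Let $f(v)=\lfloor q\pi(v)/b\rfloor$. This unknown function is $q$-Lipschitz, has values in $[0,qn/b]$, and takes each value at most $\lceil b/q\rceil$ times.

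**Pieces.** Take a rooted spanning tree of $G$. We partition its edges into at most $1+n/s$ subtrees, called *pieces*, each with at most $2s$ edges.

While at least $s$ edges remain, choose a deepest vertex $v$ with at least $s$ edges below it. Each branch below $v$, including its edge to $v$, has at most $s$ edges. Collect branches until their total size first reaches $s$, and remove them as one piece, keeping $v$. Any edges left at the end form one more piece.

Root each piece at its top vertex. Every vertex except the global root is a non-root vertex of exactly one piece.

**Enumeration.** As in the derandomization of local search in [9], we use products of small codes. The codes $\mathcal C_T$ of Lemma 7, for all rooted trees with at most $2s$ edges, are finite objects independent of the input. They are built into the algorithm. Enumerate all combinations of the following choices.

1. Guess the values of $f$ at the roots of the pieces, within $[0,qn/b]$.
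2. Group the pieces by rooted isomorphism type and guessed root value. Split each group into blocks of $K$ pieces, with fewer than $K$ pieces left over. Guess $f$ exactly on the leftover pieces.
3. For each block of pieces isomorphic to $T$, choose a word $(y_1,\dots,y_K)\in\mathcal C_T$.

Each combination defines a function $g$. If $v$ is a non-root vertex of the $i$th piece of a block with root value $z$, put $g(v)=z+y_i(v)$. At every other vertex, let $g$ be the guessed value of $f$. Apply Lemma 4 to $g$. The enumeration uses polynomial space.

**Approximation ratio.** Suppose the guesses in steps 1 and 2 are correct. On each piece $T$, the function $f$ minus its root value belongs to $\Lambda(T)$. In each block, choose a word satisfying (4). Then $g\ge f$.

The pieces of a block have the same root value, so (4) applies to them at a common shifted threshold. Summing over the blocks gives, for every $t$,
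$$\big|\{v:f(v)\le t<g(v)\}\big|\le\sum_{v:\,f(v)\le t}\lambda^{t-f(v)+1}\le\lceil b/q\rceil L.$$
A vertex with $f(v)\le t+q$ and $g(v)\ge t$ satisfies either $t\le f(v)\le t+q$ or $f(v)\le t-1<g(v)$. If $b\ge rq^2$, the layout from Lemma 4 therefore has bandwidth at most
$$\lceil b/q\rceil(q+1+L)\le(b/q+1)(rq-1)\le rb.$$

**Running time.** Each piece root other than the global root is within distance $2s$ of a piece root above it. Hence step 1 has at most $(qn+1)(4qs+1)^{1+n/s}$ outcomes.

Let $\tau$ be the number of rooted trees with at most $2s$ edges. The leftover pieces have at most $2sK\tau(qn/b+1)$ edges in total. So the number of combinations is at most
$$(qn+1)\,(4qs+1)^{1+n/s}\,(2q+1)^{2sK\tau(qn/b_0+1)}\,(Ce^\eta)^n .$$

Choose $\eta$ small and $s$ large. Then choose $K$ large enough for Lemma 7 to apply to all these trees. Finally choose $b_0\ge rq^2$ large. The displayed count becomes $O((C+\varepsilon/4)^n)$, and each combination takes polynomial time. This proves the general bound. For $r=2$, note that $1+2/e<1.73576$. ∎

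## 5. Proof of Theorem 2

We use the set-inclusion families of Fomin, Gaspers, Lokshtanov and Saurabh.

**Fact 8 ([12]).** Given $a\le p\le n$, one can construct a family of $a$-subsets of an $n$-set such that every $p$-subset contains a member of the family. Its size and its deterministic construction time are at most $2^{o(n)}\binom na/\binom pa$.

Put $\beta=b/n$, and let $P_i$ be the set of the first $i$ vertices of $\pi$. If $\beta\ge1/2$, every layout has bandwidth at most $2b$. Two ranges remain.

### 5.1 The range $0.28<\beta<1/2$

Fix a small constant $\delta>0$. Let $a=\lceil\delta n\rceil$ and $J=\lceil(n-2b)/a\rceil$.

For $j=0,\dots,J-1$, apply Fact 8 with $p=b$ to the $n-ja$ vertices not yet chosen, and branch over all members $A_j$ of the family. Put $g=ja+b$ on $A_j$, and $g=n$ on the vertices never chosen. Apply Lemma 4 with $q=b$.

In some branch, $A_j\subseteq P_{ja+b}$ for all $j$. Indeed, if this holds for the earlier sets, then $P_{ja+b}$ contains exactly $b$ unchosen vertices, and these contain a member of the family.

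In that branch $g\ge\pi$. Fix $t$ and consider the set $\{v:\pi(v)\le t+b,\ g(v)\ge t\}$.

- If $ja+b<t$ for all $j<J$, the set avoids every $A_j$. Its size is at most $n-Ja\le2b$.
- Otherwise take the least $j$ with $ja+b\ge t$. The set lies in $P_{ja+2b}\setminus(A_0\cup\dots\cup A_{j-1})$, which has size $2b$.

Thus the layout has bandwidth at most $2b$.

Since $J$ is bounded by a constant, the running time is at most
$$2^{o(n)}\prod_{j<J}\Big(\frac{n-ja}{b-a}\Big)^{a}
=\exp\Big(n\int_{2\beta}^1\ln\frac x\beta\,dx+O(\delta n)+o(n)\Big).$$
The integral decreases with $\beta$ and equals $\ln(1/\beta)-1+2\beta(1-\ln2)$. At $\beta=0.28$ it is less than $0.445$. For small $\delta$, the time is $O(e^{0.45n})$.

### 5.2 The range $\beta\le0.28$

Let $k=\lceil n/b\rceil$. A *bucket assignment* is a 1-Lipschitz map $V\to\{1,\dots,k\}$ taking each value at most $b$ times. One exists, namely $\lceil\pi/b\rceil$. Sorting by any bucket assignment gives bandwidth less than $2b$, as in [6, 14].

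We first search for a tree decomposition of small width. We then solve the bucket problem just once, by dynamic programming on that decomposition, so the costs of the two stages add. The ingredients are the connected-set methods of [2, 13] and dynamic programming with bucket loads (compare [7]).

Let $w$ be an integer with $b\le w\le n$, chosen below, and let $\ell=\lceil(n+b)/2\rceil$. Recursively, call a nonempty connected set $D$ *good* if

- $|N[D]|\le\ell$ and $|N(D)|\le w$, and
- for some $v\in D$, all components of $G[D\setminus\{v\}]$ are good.

**Lemma 9.** Let $a=\lfloor(n-b)/2\rfloor$ and $X=P_{a+b}\setminus P_a$. If $X\subseteq\Omega\subseteq V$ and $|\Omega|=w$, then every component of $G-\Omega$ is good.

*Proof.* No edge jumps over the $b$ consecutive vertices of $X$, so each component lies on one side of $X$. We show by induction on $i\le a$ that every component $D$ of $G[P_i\setminus\Omega]$ is good.

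We have $N[D]\subseteq P_{a+b}$, so $|N[D]|\le\ell$. Also
$$N(D)\subseteq(\Omega\cap P_i)\cup(P_{i+b}\setminus P_i),$$
so $|N(D)|\le(w-b)+b=w$. Let $v$ be the last vertex of $D$. The components of $G[D\setminus\{v\}]$ are components of $G[P_{\pi(v)-1}\setminus\Omega]$, and are good by induction.

The right side is symmetric, since together with $X$ it has $\ell$ vertices. ∎

**Step 1: list the good sets.** Grow a connected set from each starting vertex. At each step, take the first undecided neighbor of the current set and branch on including or excluding it. A connected set $D$ is completed after $|N[D]|-1$ decisions. Hence all connected sets with $|N[D]|\le\ell$ can be listed in time $O^*(2^\ell)$.

Process these sets by increasing size, and store each good set with a witnessing vertex $v$. Since $0.64\ln2<0.444$, this step takes time $O(e^{0.444n})$.

**Step 2: find one separator.** Apply Fact 8 with subset sizes $n-w\le n-b$, and take complements. This gives a family of $w$-sets such that every $b$-set is contained in one of them. Its size is at most $2^{o(n)}\binom nb/\binom wb$.

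Find one member $\Omega$ for which all components of $G-\Omega$ are good. Lemma 9 guarantees that there is one. Each test takes polynomial time using the stored table.

**Step 3: find a bucket assignment.** Recursively decompose the components of $G-\Omega$ using the witnessing vertices. At most $n$ good sets occur.

The *load vector* of an assignment records how many vertices receive each value. For each occurring set $D$ and each map $N(D)\to\{1,\dots,k\}$, compute the load vectors in $\{0,\dots,b\}^k$ of those assignments of $D$ that satisfy the Lipschitz condition on every edge meeting $D$.

To do so, try all values of the witness $v$ and check its edges to $N(D)$. Then add the possible load vectors of the components $D'$ of $G[D\setminus\{v\}]$, one component at a time. This is valid because $N(D')\subseteq N(D)\cup\{v\}$.

Finally, try all $k^w$ assignments of $\Omega$, check the edges inside $\Omega$, and combine the components of $G-\Omega$ in the same way. Backtracking produces a bucket assignment. The time is $O^*(k^w(b+1)^{2k})$. For large $b_0$, we have $(b+1)^{2k}\le e^{0.0001n}$.

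**Choice of $w$.** Put $w=\lceil\omega n\rceil$. By Stirling's formula, Step 2 takes time $\exp(nE(\beta,\omega)+o(n))$, where
$$E(\beta,\omega)=-(1-\beta)\ln(1-\beta)-\omega\ln\omega+(\omega-\beta)\ln(\omega-\beta).$$
For fixed $\omega<1$ this increases with $\beta$, since its derivative is $\ln\frac{1-\beta}{\omega-\beta}>0$. We choose $\omega$ as follows, evaluating $E$ at the right end of each range.

| Range | $k$ | $\omega$ | Bound on $E(\beta,\omega)$ | Bound on $\omega\ln k$ |
|---|---|---|---|---|
| $1/4\le\beta\le0.28$ | 4 | 0.33 | 0.4527 | 0.4575 |
| $1/5\le\beta<1/4$ | 5 | 0.285 | 0.4562 | 0.4587 |
| $1/6\le\beta<1/5$ | 6 | 0.25 | 0.3754 | 0.4480 |
| $\beta<1/6$ | $\le1+1/\beta$ | $\beta$ | 0.4506 | 0.3244 |

The last row uses the fact that the binary entropy $E(\beta,\beta)$ and the function $\beta\ln(1+1/\beta)$ both increase on $(0,1/6]$.

In all cases the time is at most $e^{0.4588n+o(n)}$. Since $\ln1.583>0.4593$, Theorem 2 follows. ∎

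## 6. Proof of Theorem 3

Fix an integer $M\ge2$. We give a polynomial-space algorithm with running time $(8M+3)^{n/M}2^{o(n)}$ and ratio $O(\ln^2M)$, where the constant in the ratio is absolute. Theorem 3 follows by taking $M=\lfloor2^{c'\sqrt r}\rfloor$ for a small absolute constant $c'>0$.

### 6.1 The case $b<M\sqrt n$

Call $P\subseteq V$ *narrow* if $|N(P)|\le b$ and $|N(V\setminus P)|\le b$. As $G$ is connected, a nonempty proper subset $P$ is the union of the components of $G-N(P)$ that meet $N(V\setminus P)$. So there are $n^{O(b)}$ narrow sets, and they can be enumerated in polynomial space.

Form a digraph on the narrow sets, with an arc $P\to P'$ when $N[P]\subseteq P'$ and $|P'\setminus P|\le b$. The prefixes of $\pi$ of sizes $0,b,2b,\dots,n$ form a path from $\emptyset$ to $V$. Conversely, listing the successive differences along any such path gives a layout of bandwidth less than $2b$.

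Savitch's midpoint recursion [17] finds such a path, of length at most $n$, in polynomial space and time $n^{O(b\log n)}=2^{o(n)}$.

### 6.2 The case $b\ge M\sqrt n$

Let $f=\lceil\pi/b\rceil$. We guess $f$ on a density net, as used in [3]. We then spread the vertices out using geometric random shifts, in the style of [15, 16].

**The net.** Let $a(v)$ be the least radius for which the ball around $v$ has at least $M$ vertices. Then $1\le a(v)\le M$, and $a$ is 1-Lipschitz.

Scan the vertices in nondecreasing order of $a$. Add $v$ to a set $Z$ if its ball of radius $a(v)$ is disjoint from the balls already selected. Then $|Z|\le n/M$, and every $v$ is within distance $2a(v)$ of $Z$.

Joining members of $Z$ at distance at most $4M+1$ gives a connected graph. Using a spanning tree of that graph, enumerate at most $n(8M+3)^{n/M}$ candidates for $f|_Z$. For the correct candidate,
$$F(v)=\min_{z\in Z}\big(f(z)+d(z,v)\big)$$
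is 1-Lipschitz and satisfies $f(v)\le F(v)\le f(v)+4a(v)$.

**Random shifts.** Let $\ell=\lceil\ln M\rceil$ and $p_u=\min\{1,8\ell/a(u)\}$. Take independent random variables $\Gamma_u$ with $\Pr[\Gamma_u=j]=p_u(1-p_u)^j$ for $j\ge0$. Set
$$X_u=\min\{\Gamma_u,\lfloor a(u)/4\rfloor\},\qquad
\varphi(v)=\max_u\big(X_u-d(u,v)\big),\qquad h=F-\varphi .$$
The function $\varphi$ is nonnegative and 1-Lipschitz, so $h$ is 2-Lipschitz.

Only vertices in $I_v=\{u:d(u,v)\le a(u)/4\}$ can attain the maximum defining $\varphi(v)$. For $u\in I_v$, the Lipschitz property of $a$ gives
$$\tfrac45a(v)\le a(u)\le\tfrac43a(v),\qquad d(u,v)\le a(v)/3 .$$
Consequently $|I_v|<M$ and $\varphi(v)\le a(v)/3$. In particular,
$$|h(v)-f(v)|\le4a(v).\tag{5}$$
Each $u$ also belongs to fewer than $M$ sets $I_v$, because $a(u)/4<a(u)$.

**Expected loads.** We have $\Pr[X_u\ne\Gamma_u]\le(1-p_u)^{a(u)/4}\le M^{-2}$. So, except with probability at most $1/M$, the value $\varphi(v)$ equals $\max_{u\in I_v}(\Gamma_u-d(u,v))$.

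Fix $j\ge0$ and an order on $I_v$. If this last maximum equals $j$, then there is a first $u$ with $\Gamma_u\ge j+d(u,v)$, and equality holds for that $u$. Conditional on $u$ being first, equality has probability $p_u\le10\ell/a(v)$, by independence and memorylessness. Therefore
$$\Pr[\varphi(v)=j]\le\frac{10\ell}{a(v)}+\frac1M\le\frac{11\ell}{a(v)}.\tag{6}$$

Let $Y_t=|h^{-1}(t)|$. If $|f(v)-t|=i\ge1$, then (5) and (6) give $\Pr[h(v)=t]\le44\ell/i$, and this probability is zero for $i>4M$. Since $f$ takes each value at most $b$ times,
$$\mathbb EY_t\le b\Big(1+88\ell\sum_{i=1}^{4M}\frac1i\Big)=O(b\ln^2M).$$

**Derandomization.** The values $h(v)$ and $h(v')$ are independent unless $I_v\cap I_{v'}\neq\emptyset$, which happens for at most $nM^2$ ordered pairs. For any pair,
$$\sum_t\operatorname{Cov}\big(\mathbf 1[h(v)=t],\mathbf 1[h(v')=t]\big)\le\sum_t\Pr[h(v)=t]=1.$$
Thus $\Psi=\sum_t(Y_t-\mathbb EY_t)^2$ has expectation at most $nM^2$.

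Expanding $\Psi$ gives polynomially many terms. Each depends on fewer than $2M$ of the variables $X_u$, and each variable has at most $M$ values, with rational probabilities. For fixed $M$, the method of conditional expectations therefore finds an outcome with $\Psi\le nM^2$ in polynomial time.

For this outcome, every $t$ satisfies
$$Y_t\le\mathbb EY_t+M\sqrt n\le\mathbb EY_t+b.$$
Since $h$ is 2-Lipschitz, sorting by $h$ gives bandwidth at most $3\max_tY_t=O(b\ln^2M)$. Each candidate for $f|_Z$ takes polynomial time and space, which completes the proof. ∎

## 7. Concluding remarks

The factor $1/e$ in Theorem 1 comes from maximizing $s\ln(1/s)$. The same maximization gives the capacity of the exponential-server timing channel of Anantharam and Verdú [1]. We do not claim that any of our constants is optimal. Nor do we settle the conjecture of [14] that the Exponential Time Hypothesis rules out a $2^{o(n)}$-time 2-approximation.
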